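\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\St}{\mathbb{S}}
\newcommand{\At}{\mathbb{A}}
\newcommand{\simu}{\mathit{sim}}
\newcommand{\ser}{\mathit{ser}}
\newcommand{\inl}{\mathit{inl}}
\newcommand{\ind}{\mathit{ind}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\enc}{\mathit{enc}}
\newcommand{\nf}{\mathit{nf}}
\newcommand{\inp}{\mathit{in}}
\newcommand{\Live}{\mathit{Live}}
\newcommand{\Old}{\mathit{Old}}
\newcommand{\name}{\mathit{name}}
\newcommand{\nto}{\nrightarrow}

\title{Zielonka's Theorem and Net Synthesis\\ for Comtraces and Step Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

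\begin{document}
\maketitle

\begin{abstract}
\emph{Comtraces} and \emph{step traces} describe concurrent behaviour in which dependent events may occur simultaneously. We solve the problems of recognizability and acceptability that Janicki and L\^e left open for comtraces and their generalizations. We first obtain Ochma\'nski's and B\"uchi's theorems. Then we prove that every recognizable step trace language is accepted by a deterministic automaton in which each event acts alone, on values written before its step. For a fixed alphabet and an $n$-state specification, $2^{O(n\log n)}$ local states suffice. This is optimal, whereas for Mazurkiewicz traces the cost is polynomial. Finally we characterize the languages of finite labelled elementary net systems with inhibitor and mutex arcs whose causality is prescribed by a given alphabet. The synthesized nets have polynomial size.
\end{abstract}

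\tableofcontents

\section{Introduction}

Three theorems describe the recognizable languages of Mazurkiewicz traces \cite{DR}. They are the languages given by rational expressions that iterate only connected traces (Ochma\'nski \cite{Och}). They are the languages definable in monadic second-order (MSO) logic (Thomas \cite{Tho}). They are also the languages of deterministic asynchronous automata (Zielonka \cite{Zie}). The last theorem turns a global specification into a distributed implementation. It underlies Thiagarajan's description of the behaviours of finite safe Petri nets \cite{Thi}, and the synthesis of automata with local decisions \cite{ADGS}.

Zielonka's theorem assumes that dependent events never occur together. Comtraces, which Janicki and Koutny \cite{JK} introduced as a semantics of nets with inhibitor arcs, drop this assumption. Generalized comtraces (\emph{g-comtraces}) \cite{JL} and step traces \cite{JKKM1,JKKM2} also allow events that commute but exclude each other. The representation of a \emph{single} behaviour by a relational structure has been studied in depth \cite{JK,JL,Le,JKKM1}. For \emph{languages}, Janicki and L\^e \cite{JL} close by listing recognizability in the sense of Ochma\'nski and acceptability in the sense of Zielonka as major open problems.

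The closest earlier result is due to Mikulski \cite{Mik}, who showed that a comtrace can be viewed as a trace over \emph{indivisible steps}. This essentially settles the algebraic side. The following example shows why it does not yield an implementation.

\subsection{A motivating example}

\begin{example}\label{ex:prog}
Three instructions are executed repeatedly:
\[
a:\ x:=f(x,y)\qquad b:\ y:=g(x,y,z)\qquad c:\ z:=h(z).
\]
Any nonempty set of them may form a step, in which all of them read the old values and then write. The step $\{b,c\}$ is equivalent to $\{b\}\{c\}$ but not to $\{c\}\{b\}$. The step $\{a,b\}$ is equivalent to neither of its orderings, so it is indivisible.
\end{example}

Suppose that we want to add finite-state code to each instruction in order to check a regular property of the run. Zielonka's theorem over indivisible steps gives $\{a,b\}$ a transition unrelated to those of $\{a\}$ and $\{b\}$. But the code of $a$ cannot know whether $b$ is running at the same time. That theorem also lets $c$ use what $b$ has just written, which is impossible in the step $\{b,c\}$. The resulting automaton therefore needs a mechanism that detects and schedules steps, and the system has no such mechanism.

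We ask for one transition function per \emph{event}. The effect of a step must be the combined effect of its events, each acting on the old state, as in a program or a net with inhibitor arcs.

\subsection{Summary of contributions}

We work with step traces, which include comtraces. We use the alphabets of \cite{JL}, but none of the theorems of that paper.

\begin{enumerate}
\item \emph{Recognizability} (Theorem~\ref{th:rec}). The theorems of Ochma\'nski and B\"uchi hold for step traces, and the former also holds for g-comtraces. This is a short extension of Mikulski's decomposition.
\item \emph{Acceptability} (Theorem~\ref{th:ziel}). Over every alphabet, the recognizable step trace languages are exactly the languages of deterministic \emph{read-write automata}. In such an automaton an event reads the states of the events it observes. It hears from its own observers, with a delay, through two-slot buffers.
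\item \emph{Sharpness} (Theorems~\ref{th:plain}--\ref{th:g}). The buffers can be omitted exactly when serializability is symmetric. The bound $2^{O(n\log n)}$ on the number of local states is attained over five events. We also determine the alphabets over which all recognizable g-comtrace languages are accepted.
\item \emph{Net synthesis} (Theorem~\ref{th:net}). A step trace language is the behaviour of a finite labelled elementary net system with inhibitor and mutex arcs, with the causality prescribed by the alphabet, iff it is regular, nonempty, prefix-closed and forward-closed. The net has polynomial size, and for comtraces it needs no mutex arcs.
\end{enumerate}

Items 2 and 4 are the main results. Asynchronous cellular automata were studied for traces in \cite{CMZ} and for classes of pomsets in \cite{DGK}. The idea of encoding a behaviour as a trace in order to apply Zielonka's theorem appears in Kuske's work on message sequence charts \cite{Kus}. In our setting no event can wait for another, and the encoding has to be produced by the events themselves. Pietkiewicz-Koutny \cite{PK} used regions to characterize the transition systems of unlabelled nets with inhibitor arcs. Item 4 says that, once an event may label several transitions, the necessary closure conditions already suffice, and no concurrency is lost. Its proof adapts the reuse of bounded names from \cite{Zie,MS,DW}. Buffers with several slots are a classical device, see for example \cite{Sim}.

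\subsection{Organization}

Section~\ref{sec:back} states the results that we use. Section~\ref{sec:defs} defines the congruences, and Section~\ref{sec:alg} treats recognizability. Read-write automata are constructed in Section~\ref{sec:rw}, and their limits are studied in Section~\ref{sec:limits}. Section~\ref{sec:nets} deals with net synthesis, and Section~\ref{sec:concl} concludes. Appendix~\ref{app} proves the main lemma of Section~\ref{sec:nets}.

\section{Traces, Automata and Logic}\label{sec:back}

Let $\ind$ be an irreflexive symmetric relation on a finite alphabet $\Gamma$. The \emph{trace monoid} $\mathbb{M}(\Gamma,\ind)$ is the quotient of $\Gamma^*$ by the equations $\gamma\gamma'=\gamma'\gamma$ for $(\gamma,\gamma')\in\ind$. A trace is identified with a labelled poset, whose order is MSO-definable in each word that represents it. A trace is \emph{connected} if its letters induce a connected subgraph of the complement of $\ind$.

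We identify a subset of a quotient of a free monoid with the union of its classes. The subset is \emph{recognizable} iff this union is a regular language. It is \emph{star-connected} if it is built from finite sets by union, product, and star applied only to sets of connected elements.

\begin{theorem}[Ochma\'nski \cite{Och,DR}]\label{th:och}
A trace language is recognizable iff it is star-connected.
\end{theorem}

A \emph{distribution} assigns a nonempty finite set $\loc(\gamma)$ of processes to each letter. Two letters are independent iff these sets are disjoint. A deterministic \emph{asynchronous automaton} has a finite set $Z_p$ of states for each process $p$, an initial global state, and a set of final global states. A letter $\gamma$ acts by a function from $\prod_{p\in\loc(\gamma)}Z_p$ to itself.

\begin{theorem}[Zielonka \cite{Zie}; size bound from \cite{GGMW}]\label{th:async}
Fix a distribution. A trace-closed language accepted by an $m$-state deterministic finite automaton (DFA) is accepted by a deterministic asynchronous automaton whose number of states is polynomial in $m$.
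\end{theorem}

\begin{proposition}\label{pr:twoway}
Fix a partial function $\tau$ from words to words that is defined by an MSO interpretation. If $L$ has a DFA with $n\ge2$ states, then $\tau^{-1}(L)$ has a DFA with $2^{O(n\log n)}$ states.
\end{proposition}
\begin{proof}
By \cite{EH}, $\tau$ is computed by a deterministic two-way finite transducer. Running the DFA on its output gives a deterministic two-way automaton with $O(n)$ states. By \cite{She}, a deterministic two-way automaton with $m$ states has an equivalent DFA with $2^{O(m\log m)}$ states.
\end{proof}

We also use B\"uchi's theorem that a word language is regular iff it is MSO-definable.

\section{Comtraces, Generalized Comtraces and Step Traces}\label{sec:defs}

\begin{definition}[alphabet \cite{JL}]
An \emph{alphabet} is a tuple $\Theta=(E,\simu,\ser,\inl)$. Here $E$ is a finite set of events, $\simu$ and $\inl$ are disjoint irreflexive symmetric relations on $E$, and $\ser\subseteq\simu$. The set $\St$ of \emph{steps} consists of the nonempty cliques of $\simu$.
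\end{definition}

We fix $\Theta$. All constants in size bounds depend only on $\Theta$.

\begin{definition}[observation]
We write $a\to b$, and say that $b$ \emph{observes} $a$, if $(a,b)\notin\ser\cup\inl$. For sets of events, $A\to B$ means that $a\to b$ for some $a\in A$ and $b\in B$. Its negation is $A\nto B$.
\end{definition}

The relation $\to$ is reflexive, and it is symmetric iff $\ser$ is symmetric. In Example~\ref{ex:prog}, an instruction observes another iff it reads the variable that the other writes.

\begin{definition}[congruences]
The \emph{step trace congruence} $\equiv$ on $\St^*$ is generated by the equations
\begin{align*}
AB&=A\cup B &&\text{if } A\cup B\in\St \text{ and } A\nto B, \tag{E1}\\
AB&=BA &&\text{if } A\nto B \text{ and } B\nto A. \tag{E2}
\end{align*}
The \emph{g-comtrace congruence} $\equiv_g$ is generated by (E1) and the equations $AB=BA$ with $A\times B\subseteq\inl$. A \emph{step trace language} is a $\equiv$-closed subset of $\St^*$. A \emph{g-comtrace language} is a $\equiv_g$-closed subset.
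\end{definition}

The condition in (E1) is equivalent to $A\times B\subseteq\ser$. So $\equiv_g$ is the congruence of \cite{JL}, and $\equiv$ is that of \cite{JKKM1,JKKM2} with sequentializability relation $\ser\cup\inl$. We have ${\equiv_g}\subseteq{\equiv}$. If $\inl=\emptyset$, then (E2) follows from (E1), and both are the comtrace congruence of \cite{JK}.

For $u\in\St^*$, let $|u|_a$ be the number of steps that contain $a$. The set $\Sigma_u$ consists of the \emph{occurrences} $a^{(i)}$ with $1\le i\le|u|_a$. The label of $x=a^{(i)}$ is $l(x)=a$, and its position $\pos(x)$ is the index of the $i$-th step containing $a$. The words ``earlier'' and ``later'' refer to strict inequality of positions.

\begin{definition}[dependence structure]
For $x,y\in\Sigma_u$, put
\begin{align*}
x\prec y&\iff \pos(x)<\pos(y)\text{ and } l(x)\to l(y),\\
x\sqsubseteq y&\iff \pos(x)\le\pos(y)\text{ and } l(y)\to l(x).
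\end{align*}
Let $D(u)=(\Sigma_u,\prec,l)$, and let $\le_u$ be the preorder $({\prec}\cup{\sqsubseteq})^*$. An \emph{ideal} is a subset $I\subseteq\Sigma_u$ that is downward closed under $\le_u$. The sequence $u|I$ is obtained by deleting the occurrences outside $I$ and then the empty steps.
\end{definition}

If $l(x)\to l(y)$, then exactly one of $x\prec y$ and $y\sqsubseteq x$ holds. Hence $\sqsubseteq$ and $\le_u$ are MSO-definable in $D(u)$. Also, $x\le_u y$ implies $\pos(x)\le\pos(y)$.

\section{Algebraic and Logical Properties of Recognizable Languages}\label{sec:alg}

An \emph{atom} is a step that induces a strongly connected subgraph of $(E,\to)$. Let $\At$ be the set of atoms. These are the indivisible steps of \cite{Mik}, and the next two statements extend the decomposition given there for comtraces.

The strongly connected components of a step $A$ can be listed as $X_1,\dots,X_k$ so that $X_i\nto X_j$ for $i<j$. We call $X_1\cdots X_k$ a \emph{splitting} of $A$. It is congruent to $A$ by (E1).

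\begin{lemma}\label{lem:atoms}
Let $u,v\in\St^*$.
\begin{enumerate}
\item The equivalence classes of the preorder $\le_u$ are the strongly connected components of the steps of $u$. Listing their label sets in any order compatible with $\le_u$ gives a sequence of atoms that is $\equiv$-congruent to $u$.
\item $u\equiv v$ iff $D(u)=D(v)$.
\item If $I$ is an ideal, then $D(u|I)$ is the restriction of $D(u)$ to $I$, and $u\equiv(u|I)\,w$, where $w$ lists the atoms outside $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
An application of (E1) or (E2) changes the truth of $\pos(x)<\pos(y)$ only when $l(x)\nto l(y)$. So $D$ is invariant under $\equiv$.

(1) A cycle of ${\prec}\cup{\sqsubseteq}$ stays within one step, and within a step $\sqsubseteq$ is the converse of $\to$. This identifies the classes. Splitting all steps gives one compatible listing. Any two compatible listings are linked by exchanges of adjacent incomparable classes. There is no arrow between the labels of incomparable classes, so each exchange is an instance of (E2).

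(2) If $D(u)=D(v)$, then $u$ and $v$ have the same listings in (1).

(3) An ideal contains an initial segment of the occurrences of each event, which gives the first claim. For the second, list the classes in $I$ first, and apply (1) to $u$ and to $u|I$.
\end{proof}

For atoms $X,Y$, put $(X,Y)\in\ind$ if $X\nto Y$ and $Y\nto X$. Put $(X,Y)\in\ind_g$ if $X\times Y\subseteq\ser\cap\ser^{-1}$ or $X\times Y\subseteq\inl$. Then $\ind_g\subseteq\ind$.

\begin{proposition}\label{pr:iso}
Splitting steps induces monoid isomorphisms
\[
\St^*/{\equiv}\ \cong\ \mathbb{M}(\At,\ind)\qquad\text{and}\qquad \St^*/{\equiv_g}\ \cong\ \mathbb{M}(\At,\ind_g).
\]
\end{proposition}
\begin{proof}
Two splittings of a step differ by exchanges of adjacent components with no arrow between them. Such components $X,Y$ lie in one step, so $X\times Y\subseteq\ser\cap\ser^{-1}$. Hence splitting is a well-defined morphism from $\St^*$ to either trace monoid.

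It respects (E1): if $A\nto B$, a splitting of $A$ followed by a splitting of $B$ is a splitting of $A\cup B$. It respects the relevant equations $AB=BA$, because every component of $A$ is then independent of every component of $B$. Conversely, independent atoms commute in the corresponding quotient of $\St^*$, by one exchange equation or two applications of (E1). So the inclusion $\At\subseteq\St$ induces the inverse morphism.
\end{proof}

We call a step trace or a g-comtrace \emph{connected} if its image is a connected trace. For a step trace, this means that its events induce a weakly connected subgraph of $(E,\to)$.

\begin{lemma}\label{lem:nf}
There is an MSO interpretation, depending only on $\Theta$, that maps $D(u)$ to a word $\nf(u)\in\At^*$ with $\nf(u)\equiv u$.
\end{lemma}
\begin{proof}
Let $V(x)\in\mathbb{N}^E$ count, for each event, its occurrences $y$ with $y\le_u x$. Then $x\le_u x'$ iff $V(x)\le V(x')$ in every component. Fix an order on $E$. The lexicographic order of the vectors $V(x)$ is a total order on the classes of $\le_u$, and it is compatible with $\le_u$. It is definable, because $V(x)_a<V(x')_a$ iff some occurrence of $a$ is below $x'$ but not below $x$. Represent each class by its element with the least label, and apply Lemma~\ref{lem:atoms}(1).
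\end{proof}

\begin{theorem}\label{th:rec}
For a step trace language $L$, the following are equivalent:
\begin{enumerate}
\item $L$ is recognizable;
\item $L$ is star-connected;
\item $L=\{u\mid D(u)\models\varphi\}$ for some MSO sentence $\varphi$.
\end{enumerate}
Statements (1) and (2) are also equivalent in the monoid of g-comtraces.
\end{theorem}
\begin{proof}
Proposition~\ref{pr:iso} and Theorem~\ref{th:och} give (1)$\Leftrightarrow$(2) in both monoids. B\"uchi's theorem and Lemma~\ref{lem:nf} give (1)$\Rightarrow$(3). For (3)$\Rightarrow$(1), interpret $D(u)$ in the word $u$ using $|E|$ copies of each position, and apply B\"uchi's theorem.
\end{proof}

\section{Read-Write Automata}\label{sec:rw}

\subsection{The model}

\begin{definition}[read-write automaton]
A \emph{read-write automaton} over $\Theta$ has, for each event $b$, a finite set $Q_b$ of local states, an initial state $\iota_b$, and a function $\delta_b$. It also has a set $F\subseteq\prod_{b}Q_b$. The \emph{register} of $b$ consists of
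\begin{itemize}
\item a local state $q_b\in Q_b$, initially $\iota_b$;
\item a bit $p_b$, initially $0$;
\item for each $a\neq b$ with $a\to b$, two \emph{slots} $m_{ba}^0,m_{ba}^1\in Q_b$, initially $\iota_b$.
\end{itemize}
A \emph{configuration} $s$ gives the contents of all registers. The \emph{input} of $b$ in $s$ is
\[
\inp_b(s)=\Bigl((q_a,p_a)_{a\to b},\ \bigl(m_{cb}^{1-p_b}\bigr)_{b\to c,\ c\ne b}\Bigr),
\]
and $\delta_b$ maps inputs to $Q_b$. A step $A$ leads from $s$ to $sA$ as follows. Each $b\in A$ computes $q=\delta_b(\inp_b(s))$, sets $q_b$ to $q$, and flips $p_b$. It also copies $q$ into each of its slots $m_{ba}^{p_a}$, where $p_a$ is taken from $s$. Nothing else changes. A step sequence is \emph{accepted} if it leads from the initial configuration to a tuple of local states in $F$.
\end{definition}

An event writes only its own register and does not know which step it belongs to. Two events with no arrow between them do not communicate directly. Information travels against an arrow only through a buffer, and the two ends of a buffer never access the same slot in the same step.

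\begin{proposition}\label{pr:sound}
If $A\nto b$, then $\inp_b(sA)=\inp_b(s)$. If $u\equiv v$, then every occurrence has the same input, and leaves its register with the same contents, in the runs on $u$ and $v$. Hence every read-write automaton accepts a recognizable step trace language.
\end{proposition}
\begin{proof}
If $A\nto b$, then no pair $(q_a,p_a)$ with $a\to b$ changes. In particular $p_b$ does not change. An event $c\in A$ writes $m_{cb}^{p_b}$, while $b$ reads $m_{cb}^{1-p_b}$. This proves the first claim. So every event has the same input on the two sides of (E1) and of (E2). The new contents of a register depend only on its old contents and its owner's input, and the remaining claims follow.
\end{proof}

\subsection{Traces generated by step sequences}

Call a pair $e=(a,b)$ with $a\to b$ and $a\ne b$ a \emph{link}. We let one token travel back and forth along each link. An event never waits for a token.

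\begin{definition}[uses of a link]\label{def:use}
The occurrences in $u$ that \emph{use} the link $e=(a,b)$ are determined by three rules, applied for as long as the required occurrences exist.
\begin{enumerate}
\item The first use is the first occurrence of $b$.
\item After a use by $b$ at position $i$, the next use is the second occurrence of $a$ among those at positions $\ge i$.
\item After a use by $a$ at position $i$, the next use is the first occurrence of $b$ at a position $>i$.
\end{enumerate}
\end{definition}

Successive uses have strictly increasing positions. Give each occurrence $y$ of $b$ the letter $(b,T,\varepsilon)$. Here $T$ is the set of links that $y$ uses, and for $a\to b$ the bit $\varepsilon_a$ is the parity of the number of occurrences of $a$ earlier than $y$. Let $\Gamma$ be the finite set of all such triples. Distribute it over the events and the links by
\[
\loc(b,T,\varepsilon)=\{b\}\cup T.
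\]
The letters arising in one step are pairwise independent. Reading $u$ step by step therefore gives a well-defined trace $\enc(u)$ over $\Gamma$, with underlying set $\Sigma_u$. If $x$ is strictly below $y$ in $\enc(u)$, then $x$ is earlier than $y$.

The order of $\enc(u)$ need not contain $\prec$, since an occurrence may find a token absent. The next lemma shows that $\prec$ can nevertheless be recovered.

\begin{lemma}\label{lem:decode}
There is an MSO interpretation, depending only on $\Theta$, that maps the labelled poset $\enc(u)$ to $D(u)$.
\end{lemma}
\begin{proof}
On the occurrences of a single event, $\prec$ is the order of $\enc(u)$. Let $e=(a,b)$ be a link, and let $y$ be an occurrence with letter $(b,T,\varepsilon)$. Let $k$ be the number of occurrences of $a$ earlier than $y$. Call a number $j$ with $0\le j\le|u|_a$ \emph{admissible} if it has parity $\varepsilon_a$ and every use of $e$ among $a^{(1)},\dots,a^{(j)}$ is below $y$ in $\enc(u)$. We claim that $k$ is the largest admissible number.

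Let $y^*$ be the last use of $e$ by $b$ that is not later than $y$. It exists by rule (1). By rule (3), a use of $e$ by $a$ that is earlier than $y$ is followed by a use by $b$ that is not later than $y$. Therefore
\begin{equation}\label{eq:uses}
\text{every use of $e$ by $a$ that is earlier than $y$ is earlier than $y^*$.}
\end{equation}
Such a use is below $y^*$ through the process $e$, and hence below $y$ through the process $b$. So $k$ is admissible.

Let $k^*\le k$ be the number of occurrences of $a$ earlier than $y^*$. Suppose that $j>k$ is admissible. By parity $j\ge k+2\ge k^*+2$, so $a^{(k^*+2)}$ exists. By rule (2) it is the use of $e$ that follows $y^*$. By \eqref{eq:uses} it is not earlier than $y$, so it is not below $y$ in $\enc(u)$. This contradicts the admissibility of $j$ and proves the claim.

Thus $a^{(i)}\prec y$ iff some $j\ge i$ is admissible. This condition is expressible in MSO.
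\end{proof}

\begin{lemma}\label{lem:sim}
For every deterministic asynchronous automaton $\mathcal{Z}$ over $\Gamma$, there is a read-write automaton that accepts $\{u\mid \mathcal{Z}\text{ accepts }\enc(u)\}$. Its number of local states is polynomial in the number of states of $\mathcal{Z}$.
\end{lemma}
\begin{proof}
The local state of an event $c$ contains the current state of the process $c$ of $\mathcal{Z}$. For each link $e$ incident with $c$ it also contains a \emph{saved state}. This is the state of the process $e$ just after the latest use of $e$ by $c$, or the initial state of $e$ if there was no such use. For each link $e=(a,b)$, the local state of $b$ contains bits $\sigma=(\sigma^0,\sigma^1)$, and that of $a$ contains bits $\rho=(\rho^0,\rho^1)$. All four bits are initially $0$. The events follow these rules.
\begin{itemize}
\item The event $b$ reads $\rho$ from $q_a$ and uses $e$ iff $\sigma=\rho$. It then takes the state of $e$ saved in $q_a$, and flips $\sigma^{p_a}$.
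\item The event $a$ reads the slot $m_{ba}^j$ with $j=1-p_a$. It uses $e$ iff the bit $\sigma^j$ in that slot differs from $\rho^j$. It then takes the state of $e$ saved in that slot, and flips $\rho^j$.
\end{itemize}
The bit $\sigma^j$ changes only when $b$ writes slot $j$. So slot $j$ always holds the current value of $\sigma^j$.

We check that these rules implement Definition~\ref{def:use}. Suppose that $\sigma=\rho$, as is the case initially. Then $a$ does not use $e$, and the next occurrence of $b$ does. Let this happen at position $i$, with $p_a=j$ before that step. Afterwards $\sigma$ and $\rho$ differ exactly in coordinate $j$. The first occurrence of $a$ at a position $\ge i$ reads slot $1-j$ and does not use $e$. The second, at some position $i'>i$, reads slot $j$ and uses $e$. The occurrences of $b$ at positions $i+1,\dots,i'$ see $\sigma\ne\rho$, so they leave the saved state of $e$ unchanged. Hence $a$ receives the state of $e$ produced at position $i$. After position $i'$ we have $\sigma=\rho$ again, and the current state of $e$ is saved in $q_a$.

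Each occurrence thus learns from its input its letter $(b,T,\varepsilon)$, with $\varepsilon_a=p_a$, and the current states of the processes in $\{b\}\cup T$. It applies the transition of $\mathcal{Z}$ and stores the results. At any time, the state of the process $e=(a,b)$ is the one saved by $a$ if $\sigma=\rho$, and the one saved by $b$ otherwise. So the local states after $u$ determine the global state of $\mathcal{Z}$ after $\enc(u)$. We define $F$ accordingly.
\end{proof}

\subsection{The acceptance theorem}

\begin{theorem}\label{th:ziel}
A set $L\subseteq\St^*$ is a recognizable step trace language iff it is accepted by a read-write automaton over $\Theta$. If $L$ has a DFA with $n\ge2$ states, then $2^{O(n\log n)}$ local states per event suffice.
\end{theorem}
\begin{proof}
($\Leftarrow$) This is Proposition~\ref{pr:sound}.

($\Rightarrow$) Given $w\in\Gamma^*$, form the labelled poset of its trace. Apply the interpretation of Lemma~\ref{lem:decode}, and then that of Lemma~\ref{lem:nf}. Let $\tau(w)$ be the result if it is a word over $\At$, and leave $\tau(w)$ undefined otherwise. The empty word is mapped to itself.

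The partial function $\tau$ is defined by an MSO interpretation that depends only on $\Theta$, and $\tau(w)$ depends only on the trace of $w$. Hence $K=\tau^{-1}(L)$ is trace-closed. By Proposition~\ref{pr:twoway} it has a DFA with $2^{O(n\log n)}$ states. If $w$ represents $\enc(u)$, then $\tau(w)=\nf(u)\equiv u$, so $w\in K$ iff $u\in L$. Apply Theorem~\ref{th:async} to $K$, and then Lemma~\ref{lem:sim}.
\end{proof}

\section{Limits of Read-Write Automata}\label{sec:limits}

Call a read-write automaton \emph{unbuffered} if its functions $\delta_b$ ignore the slots. These are asynchronous cellular automata in which neighbours may be updated simultaneously.

\begin{theorem}\label{th:plain}
Unbuffered automata accept all recognizable step trace languages over $\Theta$ iff $\ser$ is symmetric.
\end{theorem}
\begin{proof}
If $\ser$ is symmetric, then $b\to c$ implies $c\to b$. So $c$ can keep copies of its slots in its local state, where $b$ reads them. Apply Theorem~\ref{th:ziel}.

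Otherwise there are $a,b$ with $a\to b$ and $b\nto a$. The atoms $\{a\}$ and $\{b\}$ are dependent. By Proposition~\ref{pr:iso}, the $\equiv$-closure $L$ of $(\{a\}\{b\})^*$ is recognizable. Run an unbuffered automaton on a sequence of steps $\{a\}$ and $\{b\}$. The pair $(q_a,p_a)$ depends only on the number of occurrences of $a$. It takes the same value for some numbers $k$ and $k+r$ with $r\ge1$. Then $(\{a\}\{b\})^k\in L$ and $(\{a\}\{b\})^k\{a\}^r\notin L$ lead to the same local states.
\end{proof}

By Theorem~\ref{th:async}, an automaton that executes each atom as one action needs only polynomially many states. The next theorem shows that acting event by event is exponentially more expensive.

\begin{theorem}\label{th:lower}
There is an alphabet with five events, symmetric $\ser$ and empty $\inl$, with the following property. For each $n\ge2$, some comtrace language $L_n$ has a DFA with $2n+1$ states, but every read-write automaton for $L_n$ has an event with at least $(n!/4)^{1/10}$ local states.
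\end{theorem}
\begin{proof}
Take the graph on $E=\{c,a,b,f,g\}$ with edges $ca$, $ab$, $bf$, $bg$ and $fg$. Let $\simu$ contain all pairs of distinct events, and let $\ser$ contain the non-adjacent ones. Let $\{f\}$ act on $\mathbb{Z}_n$ by adding $1$, and let $\{g\}$ act by exchanging $0$ and $1$. A sequence $w$ of these two steps defines a permutation $\pi_w$, and all permutations arise. Put
\[
L_n=\bigl\{\{c\}^i\{a,b\}\,w \bigm| i\ge0,\ w\in\{\{f\},\{g\}\}^*,\ \pi_w(i\bmod n)=0\bigr\}.
\]
No equation applies to a member of $L_n$, so $L_n$ is $\equiv$-closed. It has a DFA with $2n+1$ states.

Run an automaton for $L_n$ on $\{c\}^i\{a,b\}w$. The final registers of $c$ and $a$ depend only on $i$. The event $b$ reads only initial values, so its register depends on neither $i$ nor $w$. Hence the registers of $f$ and $g$ depend only on $w$.

Suppose that $w$ and $w'$ give the same registers to $f$ and $g$, but $\pi_w(i)\ne\pi_{w'}(i)$ for some $i$. Choose $v$ with $\pi_{wv}(i)=0$. Then $\{c\}^i\{a,b\}wv\in L_n$ and $\{c\}^i\{a,b\}w'v\notin L_n$ lead to the same configuration, which is impossible. Each of $f$ and $g$ has a local state, a bit and four slots. So $4|Q_f|^5|Q_g|^5\ge n!$.
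\end{proof}

We finish this section with g-comtraces.

\begin{theorem}\label{th:g}
Let $\Theta^\circ=(E,\simu,\ser,\emptyset)$. A g-comtrace language over $\Theta$ is recognizable iff it is accepted by a read-write automaton over $\Theta^\circ$. Automata over $\Theta$ itself accept all recognizable g-comtrace languages iff $\ind_g=\ind$.
\end{theorem}
\begin{proof}
The congruence of $\Theta^\circ$ is contained in $\equiv_g$, so the first claim follows from Theorem~\ref{th:ziel} for $\Theta^\circ$. If $\ind_g=\ind$, then $\equiv_g$ equals $\equiv$ by Proposition~\ref{pr:iso}, and Theorem~\ref{th:ziel} applies to $\Theta$. If $(X,Y)\in\ind\setminus\ind_g$, then the $\equiv_g$-class of $XY$ is finite and does not contain $YX$. It is recognizable but not $\equiv$-closed, so no automaton over $\Theta$ accepts it.
\end{proof}

\section{Net Systems Generated by Step Trace Languages}\label{sec:nets}

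A read-write automaton accepts by a condition on all of its final local states. A net has no such condition. Each transition must itself decide whether it can fire, and that decision must be unaffected by the transitions that it does not observe.

\subsection{Nets with prescribed causality}

\begin{definition}[net system \cite{JK,KK}]
An \emph{elementary net system with inhibitor and mutex arcs}, or \emph{net system}, has finite sets of places and transitions, an initial marking, and an irreflexive symmetric \emph{mutex} relation on transitions. A marking is a set of places. Each transition $t$ has pairwise disjoint sets ${}^\bullet t$, $t^\bullet$ and ${}^\circ t$ of input, output and inhibitor places, with ${}^\bullet t\cup t^\bullet\ne\emptyset$.

The transition $t$ is \emph{enabled} at a marking $M$ if ${}^\bullet t\subseteq M$ and $(t^\bullet\cup{}^\circ t)\cap M=\emptyset$. A nonempty set $U$ of transitions is enabled if its members are enabled, their sets ${}^\bullet t\cup t^\bullet$ are pairwise disjoint, and no two of them are in mutex. Firing $U$ removes its input places from $M$ and adds its output places. We write $M[U\rangle M'$.
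\end{definition}

Let $N$ be a net system whose transitions are labelled with events by a function $\ell$. Let $L(N)$ consist of the sequences $\ell(U_1)\cdots\ell(U_k)$, where $U_1\cdots U_k$ is a firing sequence from the initial marking.

\begin{definition}[$\Theta$-net]
We call $N$ a \emph{$\Theta$-net} if the following hold at every reachable marking $M$.
\begin{itemize}
\item[(N1)] The transitions enabled at $M$ have distinct labels. A nonempty set $U$ of them is enabled iff $\ell(U)\in\St$.
\item[(N2)] If $M[U\rangle M'$ and $t$ is enabled at $M$ or at $M'$, then $t$ is enabled at both iff $\ell(U)\nto\ell(t)$.
\end{itemize}
\end{definition}

Call two firing sequences \emph{adjacent} if one arises from the other by cutting a step into two consecutive steps, or by exchanging two consecutive steps. The \emph{histories} of $N$ are the classes of the equivalence generated by adjacency. They do not depend on the labelling. The next proposition says that a $\Theta$-net has exactly the concurrency that $\Theta$ specifies.

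\begin{proposition}\label{pr:hist}
If $N$ is a $\Theta$-net, then $L(N)$ is $\equiv$-closed, $\ell$ is a bijection from the firing sequences onto $L(N)$, and the image of each history is one step trace.
\end{proposition}
\begin{proof}
Bijectivity follows from (N1). Let $M$ be reachable. If $UV$ is firable at $M$ and $V$ is also enabled at $M$, then $\ell(U)\nto\ell(V)$ by (N2). Hence the images of adjacent firing sequences differ by one application of (E1) or (E2).

Conversely, let $M[U\rangle M'$ and $\ell(U)\nto\ell(V)$. By (N2), each member of $V$ is enabled at $M$ iff it is enabled at $M'$. If $\ell(U)\cup\ell(V)\in\St$, then by (N1) the sequence $UV$ is firable at $M$ iff $U\cup V$ is. If $UV$ is firable and also $\ell(V)\nto\ell(U)$, the same argument shows that $VU$ is firable. The resulting markings agree, because firing $t$ toggles the places in ${}^\bullet t\cup t^\bullet$. So every application of (E1) or (E2) to a member of $L(N)$ lifts to an adjacency.
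\end{proof}

\subsection{The synthesis theorem}

\begin{definition}[forward closure]
A language $L\subseteq\St^*$ is \emph{forward-closed} if the following hold for all $u\in L$, $A\in\St$ and $b\in E$.
\begin{itemize}
\item[(F1)] $uA\in L$ iff $u\{a\}\in L$ for all $a\in A$.
\item[(F2)] If $uA\in L$ and $A\nto b$, then $uA\{b\}\in L$ iff $u\{b\}\in L$.
\end{itemize}
\end{definition}

For comtrace languages (F2) follows from (F1), because $A\nto b$ then gives $A\{b\}\equiv A\cup\{b\}$.

The next lemma supplies the places and the transitions of the net. The value $r_c(u)$ is the memory of the event $c$ after $u$. The \emph{key} $\kappa_b(u)$ is what $b$ would find out if it fired next.

\begin{lemma}\label{lem:keys}
Let $L$ be a prefix-closed and forward-closed step trace language with an $n$-state DFA. There are sets $R_c$ and $K_b$ of size polynomial in $n$, and maps $r_c:\St^*\to R_c$ and $\kappa_b:\St^*\to K_b$, for $b,c\in E$, with the following properties.
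\begin{itemize}
\item[(K1)] $\kappa_b(uA)=\kappa_b(u)$ iff $A\nto b$. Moreover, $\kappa_b(u)$ determines $|u|_a\bmod 2$ for all $a\to b$.
\item[(K2)] If $b\notin A$, then $r_b(uA)=r_b(u)$. If $b\in A$, then $r_b(u)$ and $r_b(uA)$ are distinct, and both are determined by $\kappa_b(u)$.
\item[(K3)] For each value $k$ of $\kappa_b$, there are sets $R_c^{b,k}\subseteq R_c$ such that, for all $u$, we have $\kappa_b(u)=k$ iff $r_c(u)\in R_c^{b,k}$ for all $c\in E$.
\item[(K4)] For $u\in L$, the key $\kappa_b(u)$ determines whether $u\{b\}\in L$.
\end{itemize}
\end{lemma}

The proof uses Theorem~\ref{th:ziel} and is given in Appendix~\ref{app}. The difficulty is to satisfy (K1) and (K3) together. The event $b$ must obtain old information from distant events while those events keep changing their memories.

\begin{theorem}\label{th:net}
A set $L\subseteq\St^*$ is the language of a $\Theta$-net iff it is a nonempty, prefix-closed, forward-closed and recognizable step trace language. The size of the net can be made polynomial in the size of a DFA for $L$. If $\inl=\emptyset$, no mutex arcs are needed.
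\end{theorem}
\begin{proof}
($\Rightarrow$) The language $L(N)$ is nonempty and prefix-closed. It is regular because there are finitely many markings, and $\equiv$-closed by Proposition~\ref{pr:hist}. Conditions (F1) and (F2) follow from (N1) and (N2).

($\Leftarrow$) Apply Lemma~\ref{lem:keys}. Call a pair $\{a,b\}$ of distinct events \emph{conflicting} if $(a,b)\notin\simu\cup\inl$. In that case $a\to b$ and $b\to a$. There is a place $(c,r)$ for each $c\in E$ and $r\in R_c$. There are two places $(\{a,b\},0)$ and $(\{a,b\},1)$ for each conflicting pair. Let $M(u)$ consist of the places $(c,r_c(u))$ and $(\{a,b\},(|u|_a+|u|_b)\bmod2)$. The initial marking is that of the empty sequence.

There is a transition $t_{b,k}$ with label $b$ for each $k$ of the form $\kappa_b(u)$ with $u\{b\}\in L$. It has the following arcs.
\begin{itemize}
\item It moves a token from $(b,r_b(u))$ to $(b,r_b(u\{b\}))$.
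\item For each conflicting pair containing $b$, it moves the token of that pair from its place in $M(u)$ to the other place.
\item It is inhibited by all places $(c,r)$ with $c\ne b$ and $r\notin R_c^{b,k}$.
\end{itemize}
By (K1) and (K2), these arcs depend only on $b$ and $k$. Two transitions are in mutex iff their labels are related by $\inl$.

By (K3) and (K1), $t_{b,k}$ is enabled at $M(u)$ iff $\kappa_b(u)=k$. Let $u\in L$. By (K4), exactly one transition labelled $b$ is enabled at $M(u)$ if $u\{b\}\in L$, and none is enabled otherwise. Two transitions with distinct labels share an input or output place iff their labels are conflicting. So a set $U$ of enabled transitions is enabled iff $\ell(U)\in\St$. By (K2), firing it leads to $M(u\,\ell(U))$.

Induction using (F1) and prefix closure now shows that $L(N)=L$, and that the reachable markings are the $M(u)$ with $u\in L$. We have also verified (N1). Finally, suppose that $t_{b,k}$ is enabled at $M(u)$ or at $M(uA)$. It is enabled at both iff $\kappa_b(u)=\kappa_b(uA)$, which by (K1) holds iff $A\nto b$. This is (N2).
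\end{proof}

Each condition in Theorem~\ref{th:net} can be checked state by state on the minimal DFA of $L$. So it is decidable whether a regular specification has a $\Theta$-net.

\section{Conclusion and Future Work}\label{sec:concl}

Recognizable languages of comtraces and step traces have equivalent algebraic, logical and operational descriptions. In particular, Zielonka's theorem survives without mutual exclusion between dependent events. Simultaneity costs an exponential number of states, and asymmetric serializability requires a delayed return channel. Theorem~\ref{th:net} shows that nets with inhibitor arcs, the model for which comtraces were introduced, realize every finite-state comtrace behaviour that satisfies the necessary closure conditions. These nets escape the bound of Theorem~\ref{th:lower} because their inhibitor arcs may reach the places of distant events.

We kept the alphabet fixed and did not optimize the constants that depend on it. Their true growth is open. It is also open whether one can decide, for asymmetric $\ser$, that a given language has an unbuffered automaton. Infinite runs and interval order observations are natural next cases.

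\appendix
\section{Proof of Lemma~\ref{lem:keys}}\label{app}

Each event keeps the records of boundedly many of its past occurrences. The key of $b$ is obtained by following pointers between these records until it holds a snapshot of the past of $b$. Let $d=|E|$.

\subsection{Pasts and pointers}

Let $P_b(u)$ be the least ideal of $u$ that contains all occurrences of the events $a$ with $a\to b$. For an occurrence $y$, let $P(y)$ be the least ideal that contains all $x\prec y$. It contains every earlier occurrence of $l(y)$, and all its members are earlier than $y$. If $y$ is the occurrence of $b$ in the last step of $uA$, then $P(y)=P_b(u)$. By Lemma~\ref{lem:atoms}(3),
\begin{equation}\label{eq:past}
u\equiv\bigl(u|P_b(u)\bigr)\,X_1\cdots X_k\quad\text{for some atoms with } X_i\nto b .
\end{equation}

An occurrence $x$ has the following \emph{pointers}, for events $c\ne l(x)$:
\begin{itemize}
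\item if $c\to l(x)$, then $z_c(x)$ is the last occurrence of $c$ that is earlier than $x$;
\item if $l(x)\to c$, then $n_c(x)$ is the last occurrence of $c$ that is not later than $x$.
\end{itemize}
A pointer is undefined if there is no such occurrence. We have $z_c(x)\prec x$ and $n_c(x)\sqsubseteq x$. So pointers never leave an ideal $I$, and on $I$ they agree with the pointers of $u|I$. Appending steps changes neither the pointers of $x$ nor $P(x)$. Pointers are \emph{monotone}: if $x$ is replaced by a later occurrence of the same event, a defined pointer stays defined and its target does not become earlier.

A \emph{walk} starts at the last occurrence of some event $a$ and follows pointers. It is a \emph{$b$-walk} if $a\to b$. Let $\Live(u)$ be the set of ends of walks of length at most $d$. Its size is at most a constant $m$. For an ideal $I$, we write $\Live(I)$ for $\Live(u|I)$.

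\begin{proposition}\label{pr:walk}
\begin{enumerate}
\item For every ideal $I$, we have $\Live(u)\cap I\subseteq\Live(I)$.
\item All $b$-walks stay in $P_b(u)$. If $c$ occurs in $P_b(u)$, then its last occurrence $x_c$ in $P_b(u)$ is the end of a $b$-walk of length at most $d-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take a walk that ends in $I$, and let $y$ be its first element in $I$. It suffices to show that $y$ is the last occurrence of its label in $I$, since the rest of the walk is then a walk in $u|I$. This is clear if the walk starts at $y$. Otherwise $y$ is the target of a pointer of some $x\notin I$. Let $y'$ be a later occurrence of $l(y)$. If $y=z_c(x)$, then $x\sqsubseteq y'$. If $y=n_c(x)$, then $x\prec y'$. In both cases $y'\notin I$.

(2) The first claim is immediate. For the second, take $y_0,\dots,y_k=x_c$ such that $l(y_0)\to b$, and $y_{i+1}\prec y_i$ or $y_{i+1}\sqsubseteq y_i$ for each $i$. Start at the last occurrence of $l(y_0)$. For each $i$, stay in place if $l(y_{i+1})=l(y_i)$, and otherwise follow the corresponding pointer. By monotonicity, after $i$ stages we are at an occurrence of $l(y_i)$ that is not earlier than $y_i$. The walk stays in $P_b(u)$, so it ends at $x_c$.

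Now take a shortest $b$-walk $w_0,\dots,w_k$ that ends at $x_c$. Suppose that $l(w_i)=l(w_j)$ with $i<j$. Then $w_i$ is not earlier than $w_j$. From $w_i$, follow the sequence of pointers that the walk follows from $w_j$. By monotonicity this gives a shorter $b$-walk that ends at $x_c$, a contradiction. So the labels are distinct, and $k\le d-1$.
\end{proof}

For an occurrence $y$, let $B(y)$ consist of $y$ and the occurrences of $l(y)$ in $\Live(P(y))$. Proposition~\ref{pr:walk}(1) with $I=P(y)$ gives the following fact.
\begin{equation}\label{eq:keep}
\text{If $x\in\Live(u)$, $l(x)=l(y)$ and $x$ is not later than $y$, then $x\in B(y)$.}
\end{equation}
Applying this to $u|P(y)$ shows that $B(y)\setminus\{y\}\subseteq B(y^-)$, where $y^-$ is the previous occurrence of $l(y)$.

\subsection{Two auxiliary automata}

Distribute the atoms over the processes $\{a,c\}$ with $a\to c$, including the singletons. An atom involves the processes that it intersects. The resulting independence relation is $\ind$. By Theorem~\ref{th:async}, $L\cap\At^*$ is accepted by an asynchronous automaton $\mathcal{Z}$ with polynomially many global states. For an ideal $I$, let $Z(I)$ be the global state that $\mathcal{Z}$ reaches on the trace of atoms of $u|I$.

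Let $x_c$ be the last occurrence of $c$ in $I$, and let $J=\bigcup_cP(x_c)$, where $c$ ranges over the events occurring in $I$. Then $I\setminus J$ contains only occurrences of the form $x_c$, so it consists of at most $d$ atoms. The atoms that involve a given process $p$ form a chain. So if $I\neq\emptyset$, some $P(x_c)$ contains all atoms of $J$ that involve $p$, and then $Z(J)_p=Z(P(x_c))_p$. It follows that $Z(I)$ is determined by the states $Z(P(x_c))$ together with the following data:
\begin{itemize}
\item[(a)] a suitable event $c$ for each process $p$, and a listing of the atoms of $I\setminus J$ compatible with $\le_u$.
\end{itemize}
We also need a second kind of data about $I$:
\begin{itemize}
\item[(b)] for each $c$ and each $i\le m+1$, whether the $i$-th element of $B(x_c)$ exists and belongs to $\Live(I)$.
\end{itemize}

There are boundedly many candidates for (a) and (b). The correctness of each candidate is an MSO property of $D(u|I)$ that does not depend on $L$. By Theorems~\ref{th:rec} and~\ref{th:ziel}, each of these properties is accepted by a read-write automaton. Let $\mathcal{C}$ be the product of these automata. It has constant size, and its configuration after $u|I$ determines correct data (a) and (b).

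\subsection{Records and keys}

We give each occurrence a name in $\{0,\dots,m^2+m\}$, by induction on positions. Let $\Old(y)$ be the set of names of the members of $B(y)\setminus\{y\}$. It has at most $m$ elements. Let $\name(y)$ be the least number outside $\bigcup_{x\in B(y)}\Old(x)$.

The members of $B(y)$ have distinct names. To see this, let $x,x'\in B(y)$ with $x$ earlier than $x'$. Then $x\in B(x')$, either because $x'=y$ or by \eqref{eq:keep} for $u|P(y)$. So $\name(x)\in\Old(x')$, whereas $\name(x')\notin\Old(x')$.

The \emph{record} of an occurrence $y$ consists of
\begin{itemize}
\item $\name(y)$ and $\Old(y)$;
\item for each pointer $z_a(y)$, the name of its target, or a mark saying that it is undefined;
\item the register of $l(y)$ in $\mathcal{C}$ just after $y$, which includes the parity bit;
\item the state $Z(P(y))$.
\end{itemize}
A record does not change when steps are appended. Let $r_c(u)$ be the chronological list of the records of $B(y)$, where $y$ is the last occurrence of $c$ in $u$. The list is empty if $c$ does not occur. Let $R_c$ be the set of lists of at most $m+1$ records. Its size is polynomial in $n$. By \eqref{eq:keep}, every occurrence of $c$ in $\Live(u)$ has an entry in $r_c(u)$.

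\begin{proposition}\label{pr:lookup}
Let $x$ be the end of a walk of length at most $d-2$ in $u$, and let $a=l(x)$.
\begin{enumerate}
\item If $z_c(x)$ is defined, it is the unique entry of $r_c(u)$ that has the name stored for it in the record of $x$.
\item Let $a\to c$ and $c\ne a$. Say that an entry $y$ of $r_c(u)$ \emph{qualifies} if $z_a(y)$ is undefined or $\name(z_a(y))\in\Old(x)$. Then $n_c(x)$ is the last qualifying entry, and it is undefined if no entry qualifies.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The target belongs to $\Live(u)$, and the names in a list are distinct.

(2) Let $y$ be an entry later than $x$. Then $x'=z_a(y)$ is defined and is not earlier than $x$. By \eqref{eq:keep}, $x\in B(x')$, so $\name(x')\notin\Old(x)$. Hence $y$ does not qualify.

It remains to show that $y=n_c(x)$, when defined, is a qualifying entry. It is an entry because $y\in\Live(u)$. If $z_a(y)$ is defined, it is the end of a walk of length at most $d$, and it is earlier than $x$. By \eqref{eq:keep} it belongs to $B(x)\setminus\{x\}$, so its name is in $\Old(x)$.
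\end{proof}

We define $\kappa_b(u)$ as the sequence of answers to the following questions, asked in a fixed order.
\begin{enumerate}
\item For each $a\to b$, ask for the whole list $r_a(u)$. Its last entry is the record of the last occurrence of $a$.
\item Consider the $b$-walks of length at most $d-2$, in order of length. The record of the end $x$ of such a walk is already known. For each pointer $z_c(x)$ or $n_c(x)$, ask $r_c(u)$ for the record of the entry described in Proposition~\ref{pr:lookup}. The answer is ``undefined'' if there is no such entry.
\item For any two entries selected above from the same list, ask that list whether they coincide and, if not, which comes first.
\end{enumerate}
The number of questions is bounded, so the set $K_b$ of keys has polynomial size.

\subsection{Verification of (K1)--(K4)}

\paragraph{(K1)} By Proposition~\ref{pr:lookup}, the key consists of the lists $r_a(u)$ for $a\to b$, the records of the ends of the $b$-walks of length at most $d-1$, and the relative order of those ends that have equal labels. Appending a step $A$ with $A\nto b$ changes none of these. The key determines $|u|_a\bmod2$ for each $a\to b$, so it changes when $A\to b$.

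\paragraph{(K3)} Each question is a function of a single list, and which question is asked depends only on the earlier answers. Let $R_c^{b,k}$ be the set of lists that give the answers recorded in $k$ to all the questions that $k$ addresses to $c$. If $\kappa_b(u)=k$, then $r_c(u)\in R_c^{b,k}$ for all $c$. The converse follows by induction on the number of questions asked.

\paragraph{(K2)} If $b\notin A$, the list of $b$ is unchanged. Let $b\in A$, let $y$ be the new occurrence of $b$, and let $I=P_b(u)=P(y)$. The key contains $r_b(u)$, and $r_b(uA)\ne r_b(u)$ because the parity changes. We show that the key determines $r_b(uA)$.

By Proposition~\ref{pr:walk}(2) and the questions of the third kind, the key determines which events $c$ occur in $I$, and the record of the last occurrence $x_c$ of each in $I$. By \eqref{eq:past} and Proposition~\ref{pr:sound}, the registers in these records form the configuration $s$ of $\mathcal{C}$ after $u|I$. Here an event that does not occur in $I$ has its initial register. So the key determines $s$, hence the data (a) and (b), and hence $Z(I)$.

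The data (b) tell us which entries of $r_b(u)$ form $B(y)\setminus\{y\}$. These entries determine $\Old(y)$ and $\name(y)$. The names of the targets $z_a(y)$ are in the last entries of the lists $r_a(u)$ with $a\to b$. By \eqref{eq:past} and Proposition~\ref{pr:sound}, the input of $y$ in $\mathcal{C}$ is $\inp_b(s)$, and the old register of $b$ is the one in $s$. This gives the new register. Finally, $Z(P(y))=Z(I)$. So the whole of $r_b(uA)$ is determined.

\paragraph{(K4)} Let $u\in L$ and $I=P_b(u)$. Every prefix of the right-hand side of \eqref{eq:past} is in $L$. Applying (F2) once for each $X_i$, we see that $u\{b\}\in L$ iff $(u|I)\{b\}\in L$. The latter holds iff the atom $\{b\}$ leads from $Z(I)$ to a final state of $\mathcal{Z}$. We showed above that the key determines $Z(I)$. \qed

\end{document}
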